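\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sn}[1]{\|#1\|_{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
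\DeclareMathOperator{\im}{Im}

\title[The universal term in the mutual information of free fields]{Sphere free energy and conformal anomaly in the mutual information of free Dirac and Klein--Gordon fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the universal term in the vacuum mutual information between a ball and the exterior of a slightly larger concentric ball. We treat the free massless Dirac and Klein--Gordon fields, without any ultraviolet cut-off. In two space dimensions the area term is followed by the constant $-2F$, where $F$ is the free energy of the field on the three-sphere. In three space dimensions it is followed by a logarithm with coefficient $-8a$, where $a$ is the conformal anomaly. For these fields, this proves the formula by which Casini, Huerta, Myers and Yale proposed to define the central charges of the entropic irreversibility theorems. The proof rests on multi-scale trace-norm estimates for matrix-valued Wiener--Hopf operators and on an exact evaluation of their half-line determinants.
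\end{abstract}

\maketitle

\section{Introduction}

The entanglement entropy of a relativistic vacuum is infinite. Once a cut-off is imposed, it grows like the area of the boundary of the region under consideration \cite{BKLS,Sr}, with a coefficient that depends on the cut-off. The information about the field theory is expected to lie in a lower-order term. For a disc in $d=2$ space dimensions this is a constant $-F$, where $F$ is the free energy of the Euclidean theory on the three-sphere. For a ball in $d=3$ it is a logarithm proportional to the conformal anomaly $a$, see \cite{So,CHM}. These numbers are the central charges of the entropic $F$- and $a$-theorems \cite{CH12,CTT}.

Extracting $F$ is delicate, because changing the radius by one cut-off length alters the area term by a constant. Casini, Huerta, Myers and Yale \cite{CHMY} therefore proposed to use the mutual information $I$ between the inside of a sphere of radius $R-\varepsilon/2$ and the outside of the concentric sphere of radius $R+\varepsilon/2$. This is a relative entropy and needs no cut-off. They argued that, for a conformal field theory and $\varepsilon\downarrow0$,
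\begin{equation}\label{conj}
 I\approx\kappa\,\frac{2\pi R}{\varepsilon}-2F\quad(d=2),\qquad\qquad
 I\approx\kappa\,\frac{4\pi R^2}{\varepsilon^2}-8a\log\frac R\varepsilon\quad(d=3).
\end{equation}

For free fields, the physics literature offers a formula for $\kappa$ \cite{CH09} and derivations of the universal terms from regularised sums of radial entropies, see e.g.\ \cite{HV}. The recent paper \cite{AM} addresses the mutual information of massless fermions in any dimension. It draws on the theory of twist fields on the hyperbolic disc \cite{PBT,Do}, for which see also \cite{Li}.

On the mathematical side, the one-dimensional situation is well understood. Longo and Xu \cite{LX} computed the mutual information of chiral free fermions, and Xu \cite{Xu} has recently treated general conformal nets. For $d\ge2$, Hollands and Sanders \cite{HS} bounded the related relative entropy of entanglement. They obtained a lower bound of order $\varepsilon^{1-d}$ and, for a massive Dirac field in a product geometry, an upper bound which is larger by a logarithm. For the Dirac field with an ultraviolet cut-off, area laws and their logarithmic enhancements are proved in \cite{FLS,BM}, and lower-order terms for cubes are studied in \cite{Bo}. We are not aware of a proof of the second terms in \eqref{conj} for any field theory.

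Theorem~\ref{main} establishes both formulas in \eqref{conj} for the massless Dirac field and for the massless Klein--Gordon field. The errors are $o(1)$ in $d=2$ and $o(\log(R/\varepsilon))$ in $d=3$.

We take our starting point from Bollmann and M\"uller \cite{BM}. They study a combination of three entropies in which the bulk terms cancel. They control the point singularity of the massless Dirac symbol by a partition of unity in momentum space which is adapted to the distance from that point, building on \cite{Sob}. In one dimension every dyadic scale then contributes a bounded amount, and this produces a logarithm. In our problem, a Mellin transform turns each angular momentum sector into a one-dimensional problem whose $2\times2$-symbol has a jump at infinity. The jump is the same in all sectors. Hence the contributions of the scales become summable as soon as two symbols are compared.

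Three further steps are needed to reach the second term. Firstly, about $(R/\varepsilon)^{d-1}$ sectors contribute, so the comparison must be uniform in the angular momentum and in $\varepsilon$. We obtain this from a variational formula which separates the two boundaries from the shell between them. It is an infinitesimal relative of the Borodin--Okounkov identity \cite{BO} and covers fermions and bosons at once. Secondly, the boundary contribution has to be known exactly. We compute it by a rank-one recursion in the angular momentum. Thirdly, the entropy function is not smooth, which obstructs a direct use of the Euler--Maclaurin formula. Convexity in the width of the shell takes the place of the missing smoothness.

Section~\ref{sec:prelim} defines the mutual information and reduces it to determinants on the line. Section~\ref{sec:main} states the theorem and proves it.

\section{Notation and preliminaries}\label{sec:prelim}

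We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\langle s\rangle:=(1+s^2)^{1/2}$. Scalar products are antilinear in the first argument.

\subsection{Free fields and their mutual information}

Let $d\in\{1,2,3\}$ and $m\ge0$, with $m>0$ if $d=1$. We consider two cases.
\begin{itemize}
\item[(D)] The \emph{Dirac field}. Let $D=-\ii\sum_k\alpha_k\partial_k+m\alpha_0$ be the free Dirac operator on $L^2(\R^d;\C^n)$, where $n=2$ for $d\le2$ and $n=4$ for $d=3$. The vacuum $\omega$ is the gauge-invariant quasi-free state on the CAR algebra with one-particle density matrix $\frac12(1-\sgn D)$.
\item[(KG)] The real \emph{Klein--Gordon field}. Let $E:=(m^2-\Delta)^{1/2}$. The Weyl algebra is generated by $W(f)=\e^{\ii(\phi(f_1)+\pi(f_2))}$ with $f\in C_c^\infty(\R^d;\R^2)$. The vacuum is given by $\omega(W(f))=\exp\big[-\frac14(\langle f_1,E^{-1}f_1\rangle+\langle f_2,Ef_2\rangle)\big]$.
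\end{itemize}
For an open set $\Lambda$, let $\omega_\Lambda$ be the restriction of $\omega$ to the algebra generated by the test functions supported in $\Lambda$. The \emph{mutual information} of two open sets with disjoint closures is Araki's relative entropy \cite{Ar}
\[
 I(\Lambda_-:\Lambda_+):=S\big(\omega_{\Lambda_-\cup\Lambda_+}\,\big\|\,\omega_{\Lambda_-}\otimes\omega_{\Lambda_+}\big)\in[0,\infty].
\]
In case (D) the tensor product is the graded one, as in \cite{LX}. We use two facts about $S$, see \cite[Chap.~5]{OP}. It is the supremum of its restrictions to any increasing net of subalgebras with dense union. For finitely many degrees of freedom it is given by the usual formula in terms of density matrices.

For $d=1$ and $m=1$ we set
\[
 I_1(y):=I\big(\,]-\infty,0[\;:\;]y,\infty[\,\big),\qquad y>0 .
\]

\subsection{A determinant formula}

Let $\cA,\cB$ be subspaces of a vector space with scalar product $G$. Let $s_1\ge s_2\ge\dots$ be the singular values of the product of the orthogonal projections onto their closures in the completion. Following \cite{GY}, we define
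\[
 J(\cA,\cB;G):=-\sum_j\log(1-s_j^2)\in[0,\infty].
\]
By the max--min principle, $J$ increases with $\cA$ and $\cB$, and it is continuous along increasing sequences of subspaces with dense unions. If $\cA,\cB$ are finite-dimensional and $\cA\cap\cB=\{0\}$, then, in terms of Gram matrices,
\begin{equation}\label{gram}
 J(\cA,\cB;G)=\log\det G_{\cA}+\log\det G_{\cB}-\log\det G_{\cA+\cB}.
\end{equation}
For $|u|<1$ we introduce a scalar product $G_u$ on complex test functions, and a measure $\fm$ on $]0,1[$:
\begin{align*}
 &\text{(D)}&G_u(f,g)&:=\langle f,(1+u\sgn D)g\rangle,&\dd\fm(u)&:=\dd u/u^2,\\
 &\text{(KG)}&G_u(f,g)&:=\Big\langle f,\begin{pmatrix}E^{-1}&\ii u\\-\ii u&E\end{pmatrix}g\Big\rangle,&\dd\fm(u)&:=\dd u/2 .
\end{align*}
In both cases
\begin{equation}\label{equiv}
 (1-|u|)G_0\le G_u\le(1+|u|)G_0 .
\end{equation}

\begin{lem}\label{lem:det}
Let $J_u:=J\big(C_c^\infty(\Lambda_-),C_c^\infty(\Lambda_+);G_u\big)$. Then
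$I(\Lambda_-:\Lambda_+)=\int_0^1\frac12(J_u+J_{-u})\,\dd\fm(u)$.
\end{lem}

\begin{proof}
Let $V$ be a finite-dimensional space of test functions, real and symplectic in case (KG).

In case (D), let $\nu_j\in[-1,1]$ be the eigenvalues of the compression of $\sgn D$ to $V$. The entropy of $\omega$ on $V$ is the sum of the binary entropies of $\frac12(1-\nu_j)$. By comparing power series, these are equal to $\log2+\frac12\int_0^1\log(1-u^2\nu_j^2)\,u^{-2}\dd u$.

In case (KG), let $\nu_j\ge1$ be the symplectic eigenvalues of $G_0$ on $V$. The entropy is the sum of
\[
 \tfrac{\nu_j+1}2\log\tfrac{\nu_j+1}2-\tfrac{\nu_j-1}2\log\tfrac{\nu_j-1}2=1-\log2+\tfrac12\int_0^1\log(\nu_j^2-u^2)\,\dd u,
\]
and $\det(G_{\pm u})_V=\prod_j(\nu_j^2-u^2)$ in a symplectic basis.

In both cases the entropy thus equals $c\dim V+\int_0^1\frac12\log[\det(G_u)_V\det(G_{-u})_V]\,\dd\fm(u)$, with an orthonormal or a symplectic basis, respectively. For spaces $V_\pm$ supported in $\Lambda_\pm$, the mutual information is the sum of the entropies on $V_-$ and $V_+$ minus the entropy on $V_-+V_+$. So \eqref{gram} gives the claim for such spaces. It remains to take the supremum over $V_\pm$. By \eqref{equiv}, one increasing sequence of pairs $V_\pm$ is exhausting for all $u$, and monotone convergence applies.
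\end{proof}

\subsection{Symbols on the line}

We identify a function of $s\in\R$ with the corresponding function of $-\ii\partial_t$. It is a \emph{symbol of order} $-\gamma$ if its $k$-th derivative is $O(\langle s\rangle^{-\gamma-k})$ for every $k\in\N_0$.

Let $\cR$ be the set of real Schwartz functions $\rho$ on $[0,\infty[$ with $\rho(0)=1$. We write $\sn{\cdot}$ for a Schwartz seminorm of sufficiently high order, which may increase from line to line. For $\rho\in\cR$ we define
\[
 w(s):=(1-\ii s)^{1/2}\exp\Big(-\frac12\int_0^\infty\frac{\rho(t)-\e^{-t}}t\,\e^{\ii st}\,\dd t\Big),\qquad\theta:=2\im\log w,\qquad U:=\e^{\ii\theta}.
\]
The integral is a symbol of order $-1$ and is bounded and holomorphic in the upper half-plane. In particular, $|w|$ is comparable to $\langle s\rangle^{1/2}$, and $U$ is a symbol of order $0$.

Two families will occur:
\[
 e_m(t):=\e^{-mt}\quad(m>0),\qquad\qquad\rho_\mu(t):=\e^{-\mu t}\sech(t/2)\quad(\mu\ge0).
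\]
For $e_m$ we have $w=(m-\ii s)^{1/2}$. For $\rho_\mu$ we have, with $\nu:=\mu+\frac12$,
\begin{equation}\label{wmu}
 w_\mu(s)=\sqrt2\;\frac{\Gamma\big(\frac{\nu+1-\ii s}2\big)}{\Gamma\big(\frac{\nu-\ii s}2\big)},\qquad w_\mu w_{\mu+1}=\nu-\ii s .
\end{equation}
Indeed, the second identity follows from $\rho_\mu+\rho_{\mu+1}=2e_\nu$. Together with $w_\mu/\sqrt\mu\to1$ as $\mu\to\infty$ it determines $w_\mu$, and the quotient of gamma functions has both properties.

We set
\begin{align*}
 &\text{(D)}&\cH&:=L^2(\R;\C^2),&M&:=\e^{\ii\theta\sigma_3/2},\\
 &\text{(KG)}&\cH&:=H^{-1/2}(\R)\oplus H^{1/2}(\R),&M&:=|w|^{-\sigma_3},
\end{align*}
and $G^\rho_u(f,g):=\langle Mf,(1+u\sigma_1)Mg\rangle_{L^2}$. These forms satisfy \eqref{equiv}, and $G_0^\rho$ is equivalent to the standard scalar product of $\cH$.

For $\delta>0$ let $A:=\,]-\infty,0[$ and $B:=\,]\delta,\infty[$. Let $\cA,\cB\subset\cH$ be the closures of the test functions supported in $A$ and $B$. They consist of all elements of $\cH$ supported in $\overline A$ and $\overline B$. In case (KG), the Paley--Wiener theorem gives
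\begin{equation}\label{PW}
 w^{-\sigma_3}\cA=L^2(A;\C^2),\qquad\overline w^{\,-\sigma_3}\cB=L^2(B;\C^2).
\end{equation}
We define
\[
 J_u(\rho,\delta):=J(\cA,\cB;G_u^\rho),\qquad I(\rho,\delta):=\int_0^1J_u(\rho,\delta)\,\dd\fm(u).
\]
Conjugation by $\sigma_3$ shows that $J_u(\rho,\delta)$ is even in $u$. A dilation shows that
\begin{equation}\label{dil}
 J_u\big(\rho(b\,\cdot),\delta\big)=J_u(\rho,b\delta),\qquad b>0 .
\end{equation}
Up to a constant unitary matrix, $G_u^{e_m}$ is the form $G_u$ of the field of mass $m$ on the line. Hence Lemma~\ref{lem:det} gives $I(e_m,\delta)=I_1(m\delta)$.

\begin{lem}\label{lem:radial}
Let $d\in\{2,3\}$, $m=0$, $0<R_-<R_+$ and $\delta:=\log(R_+/R_-)$. Then
\[
 I\big(\{|x|<R_-\}:\{|x|>R_+\}\big)=\sum_\mu I(\rho_\mu,\delta).
\]
For $d=2$ the sum runs over $\mu=|j|$, with $j\in\Z+\frac12$ in case {\upshape(D)} and $j\in\Z$ in case {\upshape(KG)}. For $d=3$ it runs over $\mu\in\N$ with multiplicity $4\mu$ in case {\upshape(D)}, and over $\mu\in\N_0+\frac12$ with multiplicity $2\mu$ in case {\upshape(KG)}.
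\end{lem}

\begin{proof}
Let $Y_l$ be a spherical harmonic of degree $l$, and let $q:=l+\frac{d-2}2$, $b\in\{\frac12,1,\frac32\}$ and $g\in C_c^\infty(\R)$. We use Bochner's formula and the Mellin transform of the Bessel function $J_q$, as in \cite{Ya}. They show that the Fourier transform of $|x|^{1-d/2-b}g(\log|x|)Y_l$ is $(-\ii)^l|\xi|^{b-1-d/2}\tilde g(-\log|\xi|)Y_l$, where
\begin{equation}\label{mellin}
 \tilde g=2^{1-b+\ii s}\,\frac{\Gamma\big(\frac{q+2-b+\ii s}2\big)}{\Gamma\big(\frac{q+b-\ii s}2\big)}\,g .
\end{equation}

In case (KG) we take $b=\frac32$ for the first component and $b=\frac12$ for the second. The modulus of the multiplier in \eqref{mellin} is then $|w_q|^{-1}$ and $|w_q|$, respectively. The $L^2$-pairing of the two components becomes that of $L^2(\R)$. Up to a constant phase in one component, $G_u$ therefore becomes $G_u^{\rho_q}$.

In case (D), $\sgn D$ is a direct sum of $n/2$ multipliers $\pm\sigma\cdot\xi/|\xi|$ on two-component spinors. The spinor harmonics come in pairs $Y_l$ and $Y_{l+1}=(\sigma\cdot\xi/|\xi|)Y_l$ of degrees $l\ge0$ and $l+1$. For each $l$ there are two such pairs if $d=2$, and $2(l+1)$ pairs if $d=3$. We take $b=1$. Then $\sigma\cdot\xi/|\xi|$ maps the radial part belonging to $Y_l$ to that belonging to $Y_{l+1}$ by $\ii$ times the quotient of the multipliers \eqref{mellin} for $q$ and $q+1$. This quotient is $w_\mu/\overline{w_\mu}$ with $\mu=q+\frac12$. Up to a constant phase, $G_u$ becomes $G_{\pm u}^{\rho_\mu}$.

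By scaling, the test functions vanishing near the origin are dense with respect to $G_0$. The sectors are $G_u$-orthogonal, and both regions are invariant under rotations. So $J_u$ is the sum of the contributions of the sectors, and Lemma~\ref{lem:det} gives the claim.
\end{proof}

\section{Main theorem and its proof}\label{sec:main}

\begin{thm}\label{main}
Consider the massless Dirac or Klein--Gordon field in $d\in\{2,3\}$ space dimensions. Let $I(\delta)$ be the vacuum mutual information between $\{|x|<R_-\}$ and $\{|x|>R_+\}$, where $\delta=\log(R_+/R_-)>0$. Set
\[
 \kappa:=\frac{\mathfrak n}{(2\pi)^{d-1}}\int_{\R^{d-1}}I_1(|\xi|)\,\dd\xi,
\]
with $\mathfrak n:=n/2$ in case {\upshape(D)} and $\mathfrak n:=1$ in case {\upshape(KG)}. Then $I(\delta)$ and $\kappa$ are finite, and the following holds as $\delta\downarrow0$.
\begin{enumerate}[\upshape(a)]
\item If $d=2$, then
\[
 I(\delta)=\frac{2\pi\kappa}\delta-2F+o(1),\qquad
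 F=\begin{cases}\dfrac{\log2}4+\dfrac{3\zeta(3)}{8\pi^2}&\text{in case {\upshape(D)}},\\[2ex]\dfrac{\log2}8-\dfrac{3\zeta(3)}{16\pi^2}&\text{in case {\upshape(KG)}}.\end{cases}
\]
\item If $d=3$, then
\[
 I(\delta)=\frac{4\pi\kappa}{\delta^2}-8a\log\frac1\delta+o\Big(\log\frac1\delta\Big),\qquad
 a=\begin{cases}11/360&\text{in case {\upshape(D)}},\\1/360&\text{in case {\upshape(KG)}}.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item If $R_\pm=R\pm\varepsilon/2$, then $1/\delta=R/\varepsilon+O(\varepsilon/R)$, and the theorem takes the form \eqref{conj}. In $d=2$ it matters that $R$ is the mean radius, as was stressed in \cite{CHMY}.
\item The two values of $F$ are the free energies of the Dirac field and of the conformally coupled scalar field on the three-sphere, see \cite{KPS}. The values of $a$ are the anomaly coefficients in the normalisation in which the entropy of a ball contains the term $-4a\log(R/\varepsilon)$, see \cite{So,CHM}. The formula for $\kappa$ is the one obtained by dimensional reduction in \cite{CH09}.
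\item The theorem identifies the central charges of the two free conformal theories. We make no claim about massive or interacting fields, about monotonicity under the renormalisation group, or about $d\ge4$.
\end{enumerate}
\end{rem}

The proof compares each term $I(\rho_\mu,\delta)$ of Lemma~\ref{lem:radial} with $I_1(\mu\delta)$. Section~\ref{sec:trace} provides trace-norm estimates. In Section~\ref{sec:var} we use them to show that $I(\rho,\delta)$ is Lipschitz continuous in $\rho$, uniformly in $\delta$, and that its differences converge as $\delta\downarrow0$. The limits are computed in Section~\ref{sec:const}. Section~\ref{sec:flat} collects the properties of $I_1$ which allow us to carry out the sum over $\mu$ in Section~\ref{sec:proof}.

From now on $0<u<1$, and we write
\[
 u=\tanh\pi\lambda,\qquad z:=\frac{u^2}{1-u^2}=\sinh^2\pi\lambda .
\]
Constants $C$ and $c$ are independent of $u$ and $\delta$, and they are uniform for $\rho$ in a bounded subset of $\cR$.

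\subsection{Trace-norm estimates}\label{sec:trace}

The first lemma adapts the multi-scale argument of \cite[Sect.~3.3]{BM} to a singularity at infinity.

\begin{lem}\label{lem:hankel}
Let $N\in\N$. The following estimates and their mirror images hold, with $C$ bounded by a symbol seminorm of $h$.
\begin{enumerate}[\upshape(a)]
\item If $h$ has order $0$, then $\|1_{]\delta,\infty[}\,h\,1_A\|_1\le C\log(2+1/\delta)\,(1+\delta)^{-N}$ for $\delta>0$.
\item If $h$ has order $-1$, then $\|1_{]0,\delta[}\,h\,1_A\|_1\le C\min\{1,\delta^{1/2}\}$ for $0<\delta\le\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ have order $-\gamma$. Let $1=\sum_{k\ge0}\psi_k$ be a smooth dyadic partition of unity, with $\psi_k$ supported where $\langle s\rangle$ is comparable to $2^k$. After a dilation by $2^k$, the multiplier $\psi_kh$ becomes $2^{-\gamma k}$ times the convolution with a function $g_k$. The family $(g_k)$ is bounded in the Schwartz space.

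Let $\chi$ be smooth, equal to $1$ on $[0,\infty[$ and to $0$ on $]-\infty,-1]$. For $b\ge0$ let $K_{k,b}$ be the operator with kernel $\chi(t)\chi(t')g_k(t+t'+b)$. Up to a translation and a reflection, the part of the convolution which maps $A$ to $]b,\infty[$ is the compression of $K_{k,b}$ to the positive half-line.

With $\Omega:=1-\partial_t^2+t^2$ we have $\|\Omega K_{k,b}\|_2\le C(1+b)^{-N}$. Moreover, $\Omega^{-1}$ is Hilbert--Schmidt and maps $L^2$ boundedly into $L^\infty$, so that $\|1_{]0,b[}\Omega^{-1}\|_2\le C\min\{1,b^{1/2}\}$. Hence the $k$-th scale contributes at most $C(1+2^k\delta)^{-N}$ in (a), and at most $C2^{-k}\min\{1,(2^k\delta)^{1/2}\}$ in (b). Summation over $k$ gives both claims.
\end{proof}

Let $G$ be the operator on $\cH$ which represents $G_u^\rho$ in the standard scalar product. Let $\iota:\cA\oplus\cB\to\cH$ be the addition map. We write $\bG:=\iota^*G\iota$, and $\bG_{\rm d}$ for its block-diagonal part.

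In case (KG) we identify $\cA$ and $\cB$ with $L^2$-spaces by \eqref{PW} for $\rho=e_1$. In both cases the off-diagonal blocks of $\bG$ are then of the form $1_Bh1_A$ and its adjoint, with a matrix-valued symbol $h$ of order $0$ which depends smoothly on $\rho$. By Lemma~\ref{lem:hankel}(a), $\bG-\bG_{\rm d}$ is trace class and depends smoothly on $\rho$ in trace norm. Since $\cA\cap\cB=\{0\}$, the operator $\bG$ is injective and thus invertible. Consequently $\cS:=\cA+\cB$ is closed, and
\begin{equation}\label{Jdet}
 J_u(\rho,\delta)=-\log\det(\bG_{\rm d}^{-1}\bG)<\infty .
\end{equation}
Lemma~\ref{lem:hankel}(a) and \eqref{equiv} also give a number $\delta_0\ge1$ such that
\begin{equation}\label{far}
 \bG,\ \bG_{\rm d}\ge c(1-u),\qquad\|\bG-\bG_{\rm d}\|_1\le C\delta^{-30}\qquad\text{for }\delta\ge\delta_0 .
\end{equation}

Next, consider a smooth path $\tau\mapsto\rho$ in $\cR$, and denote $\tau$-derivatives by a dot. The function $\beta(t):=\dot\rho(t)/t$ is a real Schwartz function on $[0,\infty[$, and
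\[
 \ell(s):=\frac{\dot w(s)}{w(s)}=-\frac12\int_0^\infty\beta(t)\,\e^{\ii st}\,\dd t
\]
is a symbol of order $-1$ with seminorms at most $C\sn\beta$. Two integrations by parts give $|\re\ell(s)|\le C\sn\beta\langle s\rangle^{-2}$. We have $\dot M=M\Phi$, where
\begin{align*}
 &\text{(D)}&\Phi&:=\ii\,(\im\ell)\,\sigma_3,&Y&:=(1-P)\,\Phi\,P,\\
 &\text{(KG)}&\Phi&:=-(\re\ell)\,\sigma_3,&Y&:=(1-P)\,\Phi .
\end{align*}
Here $P$ is the projection onto $\cS$ which is orthogonal in the standard scalar product. Note that $Y$ depends on $\delta$ and linearly on $\beta$, but not on $\rho$ or $u$.

\begin{lem}\label{lem:Y}
There is a function $\eta$ with $\eta(\delta)\le C(1+\delta)$ and $\lim_{\delta\downarrow0}\eta(\delta)=0$ such that $\|Y\|_1\le\sn\beta\,\eta(\delta)$.
\end{lem}

\begin{proof}
In case (D) we have $1-P=1_{]0,\delta[}$, and Lemma~\ref{lem:hankel}(b) applies at both endpoints of this interval.

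In case (KG) it suffices to bound $\|\langle s\rangle^{-2}(1-P)\|_1$ in each component $H^r$, $r=\pm\frac12$. The unitary $\langle s\rangle^{2r}:H^r\to H^{-r}$ maps the range of $1-P$ onto the space $H^{-r}_{[0,\delta]}$ of elements supported in $[0,\delta]$. So we need the trace norm of the embedding $H^{-r}_{[0,\delta]}\to H^{-r-2}$. Multiplication by a fixed test function is trace class from $H^{-r}$ to $H^{-r-2}$. A partition of unity by $O(1+\delta)$ translates of such a function gives the bound $C(1+\delta)$.

As $\delta\downarrow0$, the spaces $H^{-r}_{[0,\delta]}$ decrease to $\{0\}$, because no non-zero element of $H^{-1/2}(\R)$ is supported in a point. The projections onto them tend to zero strongly, so the trace norm tends to zero.
\end{proof}

\subsection{Variation of the symbol}\label{sec:var}

Let $H_\pm=H_\pm(\rho)$ be the Hankel operators on $L^2(]0,\infty[)$ which arise from $1_{A^c}U^{\pm1}1_A$ by the reflection $t\mapsto-t$. They are self-adjoint because $U(-s)=\overline{U(s)}$. By Lemma~\ref{lem:hankel}(b), $\dot H_\pm$ is trace class. We can therefore define
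\[
 \mathfrak d_\pm:=z\tr\Big[(1+zH_\pm^2)^{-1}\frac{\dd}{\dd\tau}H_\pm^2\Big].
\]
For a closed subspace $\cX\subset\cH$ let $\Pi_\cX$ and $P_\cX$ be the projections onto $\cX$ which are orthogonal for $G_u^\rho$ and $G_0^\rho$, respectively. We set $N_\cX:=\Pi_\cX-P_\cX$. Then $N_\cX=P_\cX N_\cX(1-P_\cX)$, and \eqref{equiv} implies
\begin{equation}\label{proj}
 \|\Pi_\cX\|+\|N_\cX\|\le C(1-u)^{-1/2}.
\end{equation}
The symbol $1_{\rm KG}$ stands for $1$ in case (KG) and for $0$ in case (D).

\begin{lem}\label{lem:var}
We have $\mathfrak d_+=\mathfrak d_-=:\mathfrak d$. The function $\tau\mapsto J_u(\rho,\delta)$ is continuously differentiable, and
\begin{equation}\label{var}
 \dot J_u=2\mathfrak d+1_{\rm KG}\int_0^\infty\rho\beta\,\dd t+\mathfrak c,\qquad\mathfrak c:=2\re\tr\big[(1-\Pi_\cS)Y\big].
\end{equation}
Only $\mathfrak c$ depends on $\delta$.
\end{lem}

\begin{proof}
\emph{Step 1: differentiation.} We differentiate \eqref{Jdet}. The operator $(\dot\bG-\dot\bG_{\rm d})\bG_{\rm d}^{-1}$ is trace class and off-diagonal, so its trace vanishes. Hence $\dot J_u=\tr[\dot\bG(\bG_{\rm d}^{-1}-\bG^{-1})]$. Since $\dot G=\Phi^*G+G\Phi$, this reads
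\begin{equation}\label{R}
 \dot J_u=2\re\tr(R_u\Phi),\qquad R_u:=\iota(\bG_{\rm d}^{-1}-\bG^{-1})\iota^*G=\Pi_\cA+\Pi_\cB-\Pi_\cS .
\end{equation}
The operator $R_u$ is trace class, and so is its analogue $R_0=P_\cA+P_\cB-P_\cS$ for $u=0$.

\emph{Step 2: the half-lines.} Let
\[
 T:=\e^{-\ii\theta\sigma_3/2}\sigma_1\e^{\ii\theta\sigma_3/2}=\begin{pmatrix}0&\overline U\\U&0\end{pmatrix},\qquad\Phi_0:=\ii(\im\ell)\sigma_3 .
\]
In case (D), $G_u^\rho$ is the form of $1+uT$, and $\Phi=\Phi_0$. In case (KG) we apply $w^{-\sigma_3}$. It turns $G_u^\rho$ into the form of $1+uT$ on $L^2$ and $\cA$ into $L^2(A;\C^2)$. As $\ell$ is bounded and holomorphic in the upper half-plane, $1_{A^c}\ell1_A=0$, and therefore $1_{A^c}\Phi1_A=1_{A^c}\Phi_01_A$.

In both cases, then, $(1-P_\cA)\Phi P_\cA$ is represented by $1_{A^c}\Phi_01_A$. By Lemma~\ref{lem:hankel}(b),
\begin{equation}\label{offd}
 \|(1-P_\cA)\Phi P_\cA\|_1\le C\sn\beta .
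\end{equation}
With $T_A:=1_AT1_A$ and $K:=1_{A^c}T1_A$, the operator $N_\cA$ is represented by $u(1+uT_A)^{-1}K^*$. Conjugation by $\sigma_3$ shows that $\tr(N_\cA\Phi P_\cA)$ is even in $u$. So we may replace $N_\cA$ by its even part and get
\begin{equation}\label{even}
 \tr(N_\cA\Phi P_\cA)=-u^2\tr\big[(1-u^2T_A^2)^{-1}T_AK^*\Phi_01_A\big].
\end{equation}
On the other hand, $\dot T=2T\Phi_0=-2\Phi_0T$ gives
\[
 \frac{\dd}{\dd\tau}K^*K=2\cdot1_AT[\Phi_0,1_{A^c}]T1_A=-2K^*\Phi_0T_A-2(K^*\Phi_0T_A)^* .
\]
Furthermore, $1-u^2T_A^2=(1-u^2)(1+zK^*K)$, and $K^*K$ is the reflection of $H_+^2\oplus H_-^2$. Comparing with \eqref{even}, we find
\begin{equation}\label{half}
 2\re\tr(N_\cA\Phi P_\cA)=\tfrac12(\mathfrak d_++\mathfrak d_-).
\end{equation}
The same argument applies to $\cB$ after a translation. In case (KG) one uses $\overline w^{\,-\sigma_3}$, which replaces $\theta$ by $-\theta$ and so interchanges $H_+$ and $H_-$. Thus \eqref{offd} and \eqref{half} hold for $\cB$ as well.

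\emph{Step 3: equality of $\mathfrak d_\pm$.} We use an argument from \cite{ASS}. Let $Q:=\overline U1_AU$. Then $\dot Q$ is trace class, and $Q\dot QQ=(1-Q)\dot Q(1-Q)=0$. The operator $(1_A-Q)^2$ commutes with $1_A$ and $Q$. It is the direct sum of $1_A(1-Q)1_A$, which is the reflection of $H_+^2$, and of $1_{A^c}Q1_{A^c}=H_-^2$. Hence
\[
 \mathfrak d_--\mathfrak d_+=z\tr\big[(1+z(1_A-Q)^2)^{-1}\dot Q\big]=0 .
\]

\emph{Step 4: splitting the trace.} We have $1-P_\cS=(1-P_\cS)(1-P)$. So Lemma~\ref{lem:Y} and \eqref{offd} show that $N_\cX\Phi P_\cX$ is trace class for $\cX=\cA,\cB,\cS$.

Let $E_\cA,E_\cB$ be the bounded projections onto $\cA,\cB$ in the direct decomposition $\cH=\cA\dotplus\cB\dotplus\ker P_\cS$. The trace-class operator $(R_u-R_0)\Phi=(N_\cA+N_\cB-N_\cS)\Phi$ has its range in $\cS$. Its trace is therefore the sum of the traces of its compressions by $E_\cA$ and $E_\cB$. Since $E_\cA N_\cB=E_\cB N_\cA=0$ and $E_\cA+E_\cB=P_\cS$, we obtain
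\begin{equation}\label{split}
 \tr[(R_u-R_0)\Phi]=\tr(N_\cA\Phi P_\cA)+\tr(N_\cB\Phi P_\cB)-\tr(N_\cS\Phi P_\cS).
\end{equation}
In case (D) we have $R_0=0$ and $\tr Y=0$, so that $-\tr(N_\cS\Phi P_\cS)=\tr[(1-\Pi_\cS)Y]$. This proves \eqref{var} in case (D).

\emph{Step 5: the term $R_0$ in case} (KG). Here $(1-P_\cS)\Phi$ is trace class, and
\[
 \tr[(1-P_\cS)\Phi]-\tr(N_\cS\Phi P_\cS)=\tr[(1-\Pi_\cS)\Phi]=\tr[(1-\Pi_\cS)Y].
\]
It remains to compute the trace of $(P_\cA+P_\cB-1)\Phi=R_0\Phi-(1-P_\cS)\Phi$. Let $V:=\e^{\ii\theta\sigma_3/2}$. By \eqref{PW}, conjugation by $M$ turns $P_\cA+P_\cB-1$ into $V1_AV^*-V^*1_{B^c}V$. In momentum space, this operator has the continuous kernel
\[
 \frac\ii{2\pi}\,\frac{V(s)V(s')^*-\e^{-\ii\delta(s-s')}V(s)^*V(s')}{s-s'},
\]
which equals $-(\theta'(s)\sigma_3+\delta)/(2\pi)$ on the diagonal. The trace of a trace-class operator with a continuous kernel is the integral over the diagonal \cite{Br}. We have $\theta'(s)=-\int_0^\infty\rho(t)\cos(st)\,\dd t$, so Plancherel's theorem gives
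\[
 2\tr[(P_\cA+P_\cB-1)\Phi]=\frac2\pi\int_\R\theta'\re\ell\,\dd s=\int_0^\infty\rho\beta\,\dd t .
\]
Together with \eqref{R}, \eqref{half} and \eqref{split}, this proves \eqref{var}.
\end{proof}

We now integrate \eqref{var}. Let
\[
 \varpi(u):=u^{5/3}(1-u)^{-3/4}\ \text{ in case (D)},\qquad\varpi(u):=(1-u)^{-3/4}\ \text{ in case (KG)}.
\]
In both cases $\varpi$ is integrable with respect to $\fm$. For $\rho,\tilde\rho\in\cR$ we define
\[
 \mathfrak D(\tilde\rho,\rho):=\log\det\big[(1+zH_+(\tilde\rho)^2)(1+zH_+(\rho)^2)^{-1}\big].
\]
This is the integral of $\mathfrak d$ along any path from $\rho$ to $\tilde\rho$. In particular, $H_+$ may be replaced by $H_-$.

\begin{lem}\label{lem:comp}
Let $\rho,\tilde\rho$ belong to a bounded convex subset of $\cR$, and set
\[
 \cE_u(\tilde\rho,\rho):=2\mathfrak D(\tilde\rho,\rho)+\frac{1_{\rm KG}}2\int_0^\infty\frac{\tilde\rho(t)^2-\rho(t)^2}t\,\dd t .
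\]
Then
\begin{align}
 |J_u(\tilde\rho,\delta)-J_u(\rho,\delta)|&\le C\varpi(u)\sn{\tilde\rho-\rho}\,(1+\delta)^{-4}&&\text{for all }\delta>0,\label{comp1}\\
 |J_u(\tilde\rho,\delta)-J_u(\rho,\delta)-\cE_u(\tilde\rho,\rho)|&\le C\varpi(u)\sn{\tilde\rho-\rho}\,\eta(\delta)&&\text{for }\delta\le1.\label{comp2}
\end{align}
\end{lem}

\begin{proof}
We use the straight path from $\rho$ to $\tilde\rho$, for which $\sn\beta\le C\sn{\tilde\rho-\rho}$. Let $p(u):=(1-u)^{-1/2}$ in case (KG) and $p(u):=u^2(1-u)^{-1/2}$ in case (D). Then \eqref{proj}, \eqref{offd}, \eqref{half} and Lemma~\ref{lem:Y} give
\[
 |\mathfrak d|\le Cp(u)\sn\beta,\qquad|\mathfrak c|\le Cp(u)\sn\beta\,\eta(\delta).
\]
The factor $u^2$ in case (D) comes from \eqref{even} for $u\le\frac12$, and from the same argument for $\mathfrak c=-2\re\tr(N_\cS Y)$. As $p\le\varpi$, we obtain \eqref{comp2}, and also \eqref{comp1} for $\delta\le\delta_0$.

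For $\delta\ge\delta_0$ we have $|\dot J_u|\le Cp(u)\sn\beta\,\delta$ by the above. We also have $|\dot J_u|\le C(1-u)^{-2}\sn\beta\,\delta^{-30}$ by \eqref{R} and \eqref{far}. The geometric mean of these bounds with weights $\frac56$ and $\frac16$ gives \eqref{comp1}.
\end{proof}

\subsection{The boundary constant}\label{sec:const}

The next lemma rests on the diagonalisation of a weighted Hilbert matrix, which is a special case of a result of Kalvoda and \v S\v tov\'\i\v cek \cite{KS}. We give a direct proof.

\begin{lem}\label{lem:MP}
Let $\mu\ge0$, $\nu=\mu+\frac12$, $H:=H_+(\rho_\mu)$ and $v(t):=\sqrt{2\nu}\,\e^{-\nu t}$. Then
\[
 \langle v,(1+zH^2)^{-1}v\rangle=\frac{|\Gamma(\mu+1+\ii\lambda)|^2}{\Gamma(\mu+1)^2\cosh\pi\lambda}.
\]
\end{lem}

\begin{proof}
By \eqref{wmu}, the poles of $U$ in the upper half-plane are $\ii(\nu+2j)$, $j\in\N_0$. On the horizontal lines midway between them, $U$ is bounded by a fixed polynomial in $|s|$. A shift of the contour shows that $H$ has the kernel
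\[
 \sum_{j\ge0}r_j\,\e^{-(\nu+2j)(t+t')},\qquad r_j:=\frac2\pi\,\frac{\Gamma(j+\frac12)\,\Gamma(\nu+j+\frac12)}{j!\,\Gamma(\nu+j)} .
\]
So $H=L^*L$, where $(Lf)_j:=\sqrt{r_j}\int_0^\infty\e^{-(\nu+2j)t}f(t)\,\dd t$. The operator $LL^*$ on $\ell^2(\N_0)$ has the entries $\sqrt{r_jr_{j'}}/(2\nu+2j+2j')$.

Let $W_\nu(x):=\Gamma(\nu+\ii x)\Gamma(\nu-\ii x)$. The Meixner--Pollaczek polynomials $p_k$ are defined by $\sum_kp_k(x)t^k=(1-\ii t)^{-\nu+\ii x}(1+\ii t)^{-\nu-\ii x}$. By \cite[Sect.~9.7]{KLS}, they form an orthogonal basis of $L^2(\R,W_\nu\,\dd x)$ with $\|p_k\|^2=2\pi\,2^{-2\nu}\Gamma(k+2\nu)/k!$, and
\begin{equation}\label{diffeq}
 (\nu-\ii x)\,p_k(x+\ii)+(\nu+\ii x)\,p_k(x-\ii)=2(\nu+k)\,p_k(x).
\end{equation}
We use two more identities. The first is $(\nu\mp\ii x)W_\nu(x)=W_{\nu+1/2}(x\pm\frac\ii2)$. The second is
\begin{equation}\label{strip}
 \int_\R\sech(\pi x)\big[\Psi(x+\tfrac\ii2)+\Psi(x-\tfrac\ii2)\big]\,\dd x=2\Psi(0)
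\end{equation}
for bounded holomorphic $\Psi$ on a neighbourhood of the strip $|\im x|\le\frac12$. It follows from the residue theorem for $\Psi(x)/\sinh\pi x$.

Choose $\Psi(x):=W_{\nu+1/2}(x)\big[p_k(x+\frac\ii2)p_{k'}(x-\frac\ii2)+p_k(x-\frac\ii2)p_{k'}(x+\frac\ii2)\big]$. Then \eqref{diffeq} and \eqref{strip} give
\[
 (2\nu+k+k')\int_\R\sech(\pi x)\,p_k\,p_{k'}\,W_\nu\,\dd x=\Psi(0).
\]
The generating function yields $p_{2j}(\pm\frac\ii2)=(-1)^j\Gamma(\nu+j+\frac12)/(j!\,\Gamma(\nu+\frac12))$. By the duplication formula, $2\Gamma(\nu+\frac12)^2p_{2j}(\frac\ii2)^2=r_j\|p_{2j}\|^2$. Hence $LL^*$ is the matrix of the multiplication by $\sech\pi x$ in the orthonormal basis $(-1)^jp_{2j}/\|p_{2j}\|$ of the even functions.

The unit vector $v$ is proportional to the image under $L^*$ of the first basis vector, which is a constant function. Therefore
\[
 \langle v,(1+zH^2)^{-1}v\rangle=\int_\R\frac{\sech\pi x}{1+z\sech^2\pi x}\,W_\nu\,\dd x\Big/\int_\R\sech(\pi x)\,W_\nu\,\dd x .
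\]
The fraction under the first integral equals $[\sech\pi(x+\lambda)+\sech\pi(x-\lambda)]/(2\cosh\pi\lambda)$. Finally, \eqref{strip} with $\Psi=W_{\nu+1/2}(\cdot\pm\lambda)$ gives $\int\sech(\pi(x\mp\lambda))W_\nu\,\dd x=W_{\nu+1/2}(\lambda)/\nu$. This proves the claim.
\end{proof}

We define
\[
 k_u(t):=\frac{1-\cos\lambda t}{\sinh^2(t/2)}+\frac{1_{\rm KG}}2\sech^2\frac t4,\qquad k(t):=\int_0^1k_u(t)\,\dd\fm(u).
\]
We have $\dd\fm=\pi\,\dd\lambda/\sinh^2\pi\lambda$ in case (D) and $\dd\fm=\frac\pi2\,\dd\lambda/\cosh^2\pi\lambda$ in case (KG). Standard Fourier integrals then give
\begin{equation}\label{k}
 k(2x)=\frac{x\coth x-1}{\sinh^2x}\ \text{ in case (D)},\qquad
 k(2x)=\frac{\cosh x-x/\sinh x}{2\sinh^2x}\ \text{ in case (KG)}.
\end{equation}
In particular,
\begin{equation}\label{k2}
 k(t)=\tfrac13+k''_0\,t^2+O(t^4),\qquad k''_0:=-\tfrac1{30}\ \text{ in case (D)},\qquad k''_0:=-\tfrac1{40}\ \text{ in case (KG)}.
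\end{equation}

For real twist parameters, the constant in the next lemma corresponds to the Barnes-function constants of \cite{Do}. The von Neumann entropy requires imaginary twists.

\begin{lem}\label{lem:const}
For $\mu\ge0$ and $m,m'>0$ we have $\cE_u(e_{m'},e_m)=-k_u(0)\log(m'/m)$ and
\[
 \cE_u(\rho_\mu,e_m)=\int_0^\infty\big[\e^{-\mu t}k_u(t)-\e^{-mt}k_u(0)\big]\frac{\dd t}t .
\]
\end{lem}

\begin{proof}
The function $\cE_u$ is additive along chains of symbols, and it is invariant under a simultaneous dilation of both arguments. By Lemma~\ref{lem:comp},
\begin{equation}\label{large}
 \cE_u(\rho_\mu,e_\mu)\to0\quad\text{and}\quad\mathfrak D(\rho_{\mu+1},\rho_\mu)\to0\qquad\text{as }\mu\to\infty,
\end{equation}
because $\rho_\mu(\cdot/\mu)$ and $\rho_{\mu+1}(\cdot/\mu)$ tend to $e_1$ in the Schwartz space.

By \eqref{wmu}, $\overline{U_{\mu+1}}=U_\mu\,\frac{\nu+\ii s}{\nu-\ii s}$. The last factor is a Blaschke factor of the upper half-plane. It acts on $L^2(A)$ as an isometry whose range is the orthogonal complement of $\e^{\nu t}$. In the notation of Lemma~\ref{lem:MP}, therefore,
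\[
 H_-(\rho_{\mu+1})^2=H\big(1-|v\rangle\langle v|\big)H .
\]
It follows that
\[
 \det\big[(1+zH_-(\rho_{\mu+1})^2)(1+zH^2)^{-1}\big]=\langle v,(1+zH^2)^{-1}v\rangle .
\]
Since $\mathfrak d_+=\mathfrak d_-$, the determinant of $(1+zH_+(\rho_{\mu+1})^2)(1+zH_-(\rho_{\mu+1})^2)^{-1}$ does not depend on $\mu$. We multiply the two determinants, use Lemma~\ref{lem:MP}, and fix the constant factor by \eqref{large}. With Malmst\'en's formula for $\log\Gamma$, this gives
\[
 2\mathfrak D(\rho_{\mu+1},\rho_\mu)=2\log\frac{|\Gamma(\mu+1+\ii\lambda)|^2}{\Gamma(\mu+1)^2}=\int_0^\infty\big(\e^{-(\mu+1)t}-\e^{-\mu t}\big)\frac{1-\cos\lambda t}{\sinh^2(t/2)}\,\frac{\dd t}t .
\]
In case (KG) we add the second term of $\cE_u$, after substituting $t/2$ for $t$. By additivity,
\begin{equation}\label{chain}
 \cE_u(\rho_{\mu+j},\rho_\mu)=\int_0^\infty\big(\e^{-(\mu+j)t}-\e^{-\mu t}\big)k_u(t)\,\frac{\dd t}t,\qquad j\in\N .
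\end{equation}

The quantity $\cE_u(e_{m'},e_m)$ is continuous and additive, and it depends only on $m'/m$. So it is a multiple of $\log(m'/m)$. By \eqref{large} and \eqref{chain},
\[
 \cE_u(e_2,e_1)=\lim_{j\to\infty}\cE_u(\rho_{2j},\rho_j)=-k_u(0)\log2,
\]
which proves the first claim. For the second claim we write $\cE_u(\rho_\mu,e_m)$ as the sum of $\cE_u(\rho_\mu,\rho_{\mu+j})$, $\cE_u(\rho_{\mu+j},e_{\mu+j})$ and $\cE_u(e_{\mu+j},e_m)$, and let $j\to\infty$.
\end{proof}

\subsection{The massive field on the line}\label{sec:flat}

Let $f_u(y):=J_u(e_1,y)$, so that $I_1=\int_0^1f_u\,\dd\fm(u)$.

\begin{lem}\label{lem:flat}
The function $f_u$ is decreasing, convex and continuously differentiable.
\begin{enumerate}[\upshape(a)]
\item For all $y>0$ we have $y|f_u'(y)|\le C\varpi(u)(1+y)^{-4}$ and $f_u(y)\le C\varpi(u)\log(2+1/y)(1+y)^{-4}$.
\item Fix $u$. Then $yf_u'(y)$ is a Lipschitz function of $\log y$ on $]0,1]$. As $y\downarrow0$, it tends to $-k_u(0)$, and its derivative with respect to $\log y$ tends to $0$ outside a null set.
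\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dil}, $f_u(by)=J_u(e_b,y)$. Lemma~\ref{lem:var} gives differentiability, and \eqref{comp1} gives the first bound in (a). The second bound follows by integration, since $f_u(y)\to0$ as $y\to\infty$ by \eqref{Jdet} and \eqref{far}.

Monotonicity is clear. For convexity, let $\cA_1\subset\cA_2$ and $\cB_1\subset\cB_2$ be subspaces of $\cA$ and $\cB$. Then
\[
 J(\cA_2,\cB_2)-J(\cA_2,\cB_1)-J(\cA_1,\cB_2)+J(\cA_1,\cB_1)\ge0 .
\]
In finite dimensions this is, by \eqref{gram}, the Hadamard--Fischer inequality for principal minors. The general case follows by exhaustion. Taking nested half-lines and using translation invariance, we get $f_u(y)-2f_u(y+b)+f_u(y+2b)\ge0$ for $b>0$.

For (b) we apply \eqref{var} to the path $b\mapsto e_b$, with $\tau=\log b$. By Lemma~\ref{lem:const}, the $\delta$-independent terms add up to $-k_u(0)$. Thus
\[
 by\,f_u'(by)=-k_u(0)+2\re\tr\big[(1-\Pi_\cS)Y\big],
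\]
where $\delta=y$, $\rho=e_b$ and $\beta=-be_b$. Let $b\in[\frac12,2]$. The operator $G$ is Lipschitz continuous in $b$ and bounded from below by $c(1-u)$, and the space $\cS$ does not depend on $b$. So for fixed $u$ the projection $\Pi_\cS$ is bounded and Lipschitz continuous in $b$, uniformly in $y$. By Lemma~\ref{lem:Y} and linearity in $\beta$, the operator $Y$ has trace norm and Lipschitz constant at most $C\eta(y)$. This proves (b).
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:flat}(a) shows that $\kappa<\infty$. For $\mu\ge\frac12$, the functions $\rho_\mu(t/\mu)=\e^{-t}\sech(t/2\mu)$ satisfy $\sn{\rho_\mu(\cdot/\mu)-e_1}\le C\mu^{-2}$. We combine \eqref{dil} with Lemmas~\ref{lem:comp} and~\ref{lem:const} and integrate over $u$. This gives
\begin{align}
 |I(\rho_\mu,\delta)-I_1(\mu\delta)|&\le C\mu^{-2}(1+\mu\delta)^{-4},\label{est1}\\
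 I(\rho_\mu,\delta)-I_1(\mu\delta)&=\int_0^\infty\e^{-\mu t}\big[k(t)-\tfrac13\big]\frac{\dd t}t+O\big(\mu^{-2}\eta(\mu\delta)\big)\qquad\text{if }\mu\delta\le1.\label{est2}
\end{align}
The term $I(\rho_0,\delta)$ is finite by \eqref{comp1}. Hence $I(\delta)<\infty$ by Lemma~\ref{lem:radial}.

\smallskip
\emph{Part} (a). Let $j$ run over $\Z+\frac12$ or $\Z$, as in Lemma~\ref{lem:radial}. The unit intervals centred at these points tile $\R$, so
\[
 I(\delta)-\frac{2\pi\kappa}\delta=\sum_j\Delta_j(\delta),\qquad\Delta_j(\delta):=\int_{j-1/2}^{j+1/2}\big[I(\rho_{|j|},\delta)-I_1(|m|\delta)\big]\,\dd m .
\]
We first bound the tails. Let $N\ge1$ be an endpoint of one of the intervals, and let $j>N$. Convexity of $I_1$ gives
\[
 0\le\int_{j-1/2}^{j+1/2}I_1(m\delta)\,\dd m-I_1(j\delta)\le\tfrac12\big[I_1((j-\tfrac12)\delta)-I_1(j\delta)\big]-\tfrac12\big[I_1(j\delta)-I_1((j+\tfrac12)\delta)\big].
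\]
Summed over $j>N$, the right-hand side is an alternating series with decreasing terms. It is bounded by its first term, which is at most $C/N$ by Lemma~\ref{lem:flat}(a). Together with \eqref{est1}, we get $\sum_{|j|>N}|\Delta_j(\delta)|\le C/N$, uniformly in $\delta$.

For fixed $j$, the integrand of $\Delta_j(\delta)$ is $O(1+|\log|m||)$ uniformly in $\delta$, by \eqref{comp1} and Lemma~\ref{lem:flat}(a). Lemmas~\ref{lem:comp} and~\ref{lem:const} and dominated convergence yield
\[
 \lim_{\delta\downarrow0}\Delta_j(\delta)=\int_0^\infty\Big[\e^{-|j|t}k(t)-\frac13\int_{j-1/2}^{j+1/2}\e^{-|m|t}\,\dd m\Big]\frac{\dd t}t .
\]
For $|j|\ge1$ the bracket is $O(t^2\e^{-|j|t/4})$. So we may sum under the integral and obtain
\begin{equation}\label{limit}
 \lim_{\delta\downarrow0}\Big[I(\delta)-\frac{2\pi\kappa}\delta\Big]=\int_0^\infty\Big[\Theta(x)\,k(2x)-\frac1{3x}\Big]\frac{\dd x}x .
\end{equation}
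Here $\Theta(x):=\sum_j\e^{-2|j|x}$, which equals $1/\sinh x$ in case (D) and $\coth x$ in case (KG).

The integrand in \eqref{limit} is even and holomorphic for $|\im x|<\pi$. So the integral is one half of the integral over $\R+\ii$. On that line, $x^{-2}$ and $\cosh x/\sinh^4x$ are derivatives of decaying functions and do not contribute. In view of \eqref{k}, the limit equals
\[
 -\frac12\int_{\R+\ii}\frac{\dd x}{x\sinh^3x}\ \text{ in case (D)},\qquad\frac14\int_{\R+\ii}\frac{1+\sinh^2x}{x\sinh^3x}\,\dd x\ \text{ in case (KG)}.
\]
Summing the residues at the points of $\ii\pi\N$, we find
\[
 \int_{\R+\ii}\frac{\dd x}{x\sinh^3x}=\log2+\frac{3\zeta(3)}{2\pi^2},\qquad\int_{\R+\ii}\frac{\dd x}{x\sinh x}=-2\log2 .
\]
Hence the limit is $-2F$ in both cases.

\smallskip
\emph{Part} (b). Write $\mathcal L:=\log(1/\delta)$. Let $\mu$ run over $\N$ in case (D) and over $\N_0+\frac12$ in case (KG), now without multiplicity. By Lemma~\ref{lem:radial},
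\begin{equation}\label{three}
 \frac1{2\mathfrak n}\Big[I(\delta)-\frac{4\pi\kappa}{\delta^2}\Big]=\sum_\mu\mu\big[I(\rho_\mu,\delta)-I_1(\mu\delta)\big]+\int_0^1X_u(\delta)\,\dd\fm(u),
\end{equation}
where $X_u(\delta):=\sum_\mu g(\mu)-\int_0^\infty g(m)\,\dd m$ and $g(m):=mf_u(m\delta)$.

In the first sum of \eqref{three}, the terms with $\mu\delta>1$ contribute $O(1)$ by \eqref{est1}. The integral in \eqref{est2} equals $k''_0\mu^{-2}+O(\mu^{-4})$ by \eqref{k2}, and $\eta(y)\to0$ as $y\downarrow0$. So this sum is $k''_0\mathcal L+o(\mathcal L)$.

We turn to $X_u$. Since $f_u$ is convex, $g''$ is a measure, and
\[
 g(\mu)-\int_{\mu-1/2}^{\mu+1/2}g(m)\,\dd m=-\int_{\mu-1/2}^{\mu+1/2}\tfrac12\big(\tfrac12-|m-\mu|\big)^2\,g''(\dd m).
\]
We apply this for all $\mu\ge1$. The kernels fit together to a bounded $1$-periodic function with mean $\frac1{24}$. What is left of $X_u$ is
\[
 -\int_0^{1/2}mf_u(m\delta)\,\dd m\ \text{ in case (D)},\qquad\int_0^1m\big[f_u(\delta/2)-f_u(m\delta)\big]\,\dd m\ \text{ in case (KG)}.
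\]
In the variable $y=m\delta$, the measure $g''$ becomes $2f_u'\,\dd y+yf_u''(\dd y)$. By convexity and an integration by parts, its total variation on $[y_0,\infty[$ is at most $3f_u(y_0)+y_0|f_u'(y_0)|$. Taking $y_0=\delta/2$ and using Lemma~\ref{lem:flat}(a), we get
\begin{equation}\label{dom}
 |X_u(\delta)|\le C\varpi(u)\,\mathcal L\qquad\text{for }\delta\le\tfrac12 .
\end{equation}

Now fix $u$. Taking $y_0=1$ shows that the range $m\ge1/\delta$ contributes $O(1)$. For $m\le1/\delta$, Lemma~\ref{lem:flat}(b) shows that $mg''(m)=yf_u'+(y\partial_y)^2f_u$ is a bounded function of $y$ which tends to $-k_u(0)$ as $y\downarrow0$. So the terms with $\mu\ge1$ add up to $\frac1{24}k_u(0)\mathcal L+o(\mathcal L)$. By the same lemma, the left-over term is $-\frac18k_u(0)\mathcal L+o(\mathcal L)$ in case (D) and $O(1)$ in case (KG). Thus $X_u(\delta)/\mathcal L$ tends to $-\frac1{12}k_u(0)$ in case (D) and to $\frac1{24}k_u(0)$ in case (KG).

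By \eqref{dom} we may integrate these limits over $u$, and $k(0)=\frac13$. Inserting the results into \eqref{three}, we conclude that
\[
 \lim_{\delta\downarrow0}\frac1{\mathcal L}\Big[I(\delta)-\frac{4\pi\kappa}{\delta^2}\Big]=
 \begin{cases}4\big(-\frac1{30}-\frac1{36}\big)=-\frac{11}{45}&\text{in case (D)},\\[1ex]2\big(-\frac1{40}+\frac1{72}\big)=-\frac1{45}&\text{in case (KG)}.\end{cases}
\]
In both cases this is $-8a$.
\end{proof}

\end{document}
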